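\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[Reconstruction from Component Counts]
{The Optimal Reconstruction of a Graph from Component Counts in Two Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An unknown graph with $n$ vertices and at most $m$ edges is to be recovered by
asking for the number of connected components of induced subgraphs.
Black, Mazumdar, Saha and Xu (2025) showed that
$\Theta(m\log n/\log m)$ adaptive queries are necessary and sufficient, and
that a single round of queries cannot attain this bound. For two rounds they
obtained the upper bound $O(m\log n+n\log^2 n)$.

We prove that two rounds attain the adaptive optimum, for all $n$ and $m$.
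Our algorithm is randomized, errs with probability at most $1/n$, and decodes by
exhaustive search. Its first round has only $O(m^{1/2+\varepsilon}\log n)$
queries, and the exponent $1/2$ cannot be lowered.

We also show that, when no bound on the number of edges is given, three rounds
are necessary and sufficient to come within an additive polylogarithmic term of
the optimum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation: Learning a Hidden Graph in Few Rounds}
Suppose that we know the vertex set $V$ of a simple graph $G$, where $|V|=n$, and
an upper bound $m$ on its number of edges. We may submit subsets $S\subseteq V$ to
an oracle, which returns a fixed parameter of the induced subgraph $G[S]$.
We wish to find all edges with few queries. An algorithm works in $r$
\emph{rounds} if it submits its queries in $r$ batches, each of which depends only
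on its random choices and on the answers to earlier batches. The queries of a
batch can be carried out in parallel.

The cost of using few rounds depends strongly on the parameter.
If the oracle returns the number of edges of $G[S]$, one round is as good as
unlimited adaptivity, up to a constant factor; see V.~Grebinski and G.~Kucherov
\cite{GK} and S.-S.~Choi and J.H.~Kim \cite{CK}.
If it only tells whether $G[S]$ has an edge, then $O(m\log n)$ adaptive queries
suffice \cite{AC}, but two rounds can require $m^{4/3-o(1)}\log n$ queries
\cite{AB}.

\subsection{The Number of Components as an Oracle}
H.~Black, A.~Mazumdar, B.~Saha and Y.~Xu \cite{BMSX} introduced the oracle which
returns the number of connected components of $G[S]$.
They gave an adaptive polynomial time algorithm with $O(m\log n/\log m)$ queries
in expectation. They proved a matching lower bound, for all $m<\binom n2$, for
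every randomized algorithm with success probability at least $1/2$.
They showed further that one round requires $\Omega(n^2)$ queries even if
$m=O(n)$, and that $O(m\log n+n\log^2n)$ queries suffice in two rounds.

The last bound exceeds the optimum by a factor of at least $\log m$, and by a
power of $n$ if $m\le n^{1-c}$ for a fixed $c>0$. This leaves open the query
complexity for two rounds, and whether any constant number of rounds attains
the optimum. We settle both questions.

\begin{theorem}\label{th:main}
Fix $\varepsilon>0$. There is a randomized two-round algorithm which, given $V$
and $2\le m\le\binom n2$, reconstructs every graph on $V$ with at most $m$ edges
with probability at least $1-1/n$. It always asks
\[
O\left(\frac{m\log n}{\log m}\right)
\]
component count queries, of which $O(m^{1/2+\varepsilon}\log n)$ belong to the
first round.
\end{theorem}

Theorem \ref{th:main} concerns queries and rounds. Unlike the algorithms of
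\cite{BMSX}, our algorithm decodes by exhaustive search, and we do not claim a
polynomial running time. The theorem applies also to the stronger oracle of
J.~Harviainen and P.~Parviainen \cite{HP}, which returns the components themselves.

We complement it with the following results.
\begin{itemize}
\item
For $\log n\le m=o(n^2)$, the least number of rounds which attains the optimum
is exactly two (Corollary \ref{cor:two}).
\item
For $m=2n$, the first round of a query-optimal two-round algorithm must contain
$\Omega(\sqrt m/\log m)$ queries (Corollary \ref{cor:two}).
\item
If $m$ is not given, three rounds attain the optimum up to an additive term
$(\log n)^{O(1)}$, and two rounds do not (Theorem \ref{th:unknown}).
\item
Two rounds and $O(m\log n)$ queries suffice with polynomial running time
(Proposition \ref{prop:poly}).
\end{itemize}

The obstacle throughout is that an edge which lies on a cycle of $G[S]$ has no
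influence on the answer. In a sparse random set $S$, however, many vertices are
pendant, and these contribute additively. We use them to show that random queries
exclude all wrong graphs, except possibly those which differ very little from
$G$ at some vertex of degree roughly $\sqrt m$ or more. Such small differences
are excluded by an error detecting code whose checks are independent sets of $G$.
The first round constructs this code, after seeing only a small part of $G$.

The division of the vertices into degree classes, and the use of stars over
independent sets to count edges, are taken from \cite{BMSX}. Our degree test
follows the sampling approach of \cite{AMM,BMSX}. The combination of
anticoncentration with a union bound is the classical method for coin weighing
and additive queries \cite{ER,GK,CK}. The code is a low density code, analysed
through unique neighbors as in \cite{SS}.

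\subsection*{Outline of the paper}
Section \ref{se:basic} collects elementary properties of the oracle.
In Section \ref{se:distinct} we bound the probability that two graphs give the
same answer to a random query.
Sections \ref{se:first} and \ref{se:second} describe the two rounds and prove
Theorem \ref{th:main}.
Section \ref{se:lower} contains the lower bounds and treats the case of unknown $m$.
Section \ref{se:conclu} lists the questions which remain.

\section{Component Count Queries}
\label{se:basic}

\subsection{Notation}
We write $k_G(S)$, or $k(S)$, for the number of components of $G[S]$, with
$k(\emptyset)=0$. The neighborhood of $v$ is $N_G(v)$.
A \emph{$\rho$-sample} of a set contains each of its elements independently with
probability $\rho$. Different samples are always drawn independently.
Logarithms are natural unless a base is shown. By concavity,
\begin{equation}\label{eq:concave}
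\log(1+x)\ge \frac xy\log(1+y)\qquad\text{for } 0\le x\le y,\ y>0 .
\end{equation}
We use Chernoff's bounds for a sum $X$ of independent indicators and
$0<\eta\le1$. If $\E X\ge\mu$ then $\Prob(X\le(1-\eta)\mu)\le e^{-\eta^2\mu/2}$.
If $\E X\le\mu$ then $\Prob(X\ge(1+\eta)\mu)\le e^{-\eta^2\mu/3}$.

\subsection{Simple Tests}
The following facts are immediate.
\begin{enumerate}
\item[(a)] A set $S$ is independent if and only if $k(S)=|S|$.
\item[(b)] Disjoint sets $S$ and $T$ are joined by an edge if and only if
$k(S\cup T)<k(S)+k(T)$.
\item[(c)] If $I$ is independent and $w\notin I$, then
$k(I\cup\{w\})=|I|+1-|N_G(w)\cap I|$.
\end{enumerate}
A query $S$ \emph{certifies} a pair of vertices if it contains both and is
independent. By (a) the algorithm knows which pairs have been certified, and
these pairs are non-adjacent.

\begin{proposition}\label{prop:certify}
Let $d\ge1$ and $W\subseteq V$. Suppose that $G[W]$ has a vertex cover of size at
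most $d$, or has at most $d^2$ edges. Let $u,v\in W$ be distinct non-adjacent
vertices, each with at most $d$ neighbors in $W$. Then a $\frac1{6d}$-sample of
$W$ certifies $u,v$ with probability at least $1/(72d^2)$.
\end{proposition}

\begin{proof}
Put $\rho=1/(6d)$ and condition on $u$ and $v$ being sampled, an event of
probability $\rho^2$. In the first case the sample is independent unless it contains
a neighbor of $u$ or $v$, or a vertex of the cover other than $u,v$. This has
probability at most $3d\rho=1/2$. In the second case the expected number of edges
in the sample is at most $2d\rho+d^2\rho^2<1/2$.
\end{proof}

\section{The Distinguishing Power of a Random Query}
\label{se:distinct}

\subsection{Small Components of a Random Induced Subgraph}

\begin{proposition}\label{prop:moment}
Let $\Gamma$ be a graph of maximum degree at most $d$, where $d\ge1$, and let $S$
be a $\rho$-sample of its vertices, where $\rho=1/(4d)$. Let $a\in\{1,2\}$, and
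let $\mathcal A$ be a family of connected vertex sets of size $a$. Let $Y$ be the
number of members of $\mathcal A$ which are components of $\Gamma[S]$, and put
$\mu=\E Y$. Then
\[
\mu\ge\tfrac12|\mathcal A|\rho^a
\qquad\text{and}\qquad
\E Y^2\le\mu(\mu+2).
\]
\end{proposition}

\begin{proof}
For $A\in\mathcal A$ let $\partial A$ be the set of vertices outside $A$ with a
neighbor in $A$, and let $E_A$ be the event that $A$ is a component of $\Gamma[S]$.
Since $|\partial A|\le ad$, we have
$\Prob(E_A)=\rho^a(1-\rho)^{|\partial A|}\ge\rho^a/2$.

Let $A'\ne A$. If $A'$ meets $A\cup\partial A$, then $E_A$ and $E_{A'}$ are
disjoint. Otherwise $A$ does not meet $\partial A'$, and
\[
\Prob(E_{A'}\mid E_A)=\rho^a(1-\rho)^{|\partial A'\setminus\partial A|}
\le\Prob(E_{A'})+\rho^{a+1}|\partial A\cap\partial A'|.
\]
A given vertex belongs to $\partial A'$ for at most $d^a$ sets $A'$. Hence
\[
\E(Y\mid E_A)\le1+\mu+a(\rho d)^{a+1}\le\mu+2 .
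\]
Multiply by $\Prob(E_A)$ and sum over $A$.
\end{proof}

\subsection{The Probability of Equal Answers}
Let $G$ and $H$ be graphs on the same vertex set. Let $\Gamma$ be their union, and
let $\Delta$ be the set of edges which belong to exactly one of them. We call a
vertex $t$ a \emph{witness} for a vertex set $R$ if $t\notin R$, if $t$ has exactly
one $\Gamma$-neighbor $w$ in $R$, and if $tw\in\Delta$.

\begin{theorem}\label{th:separate}
Let $B$ be a vertex set such that $\Gamma[B]$ has maximum degree at most $d$, where
$d\ge1$. Let $T$ be a $\frac1{8d}$-sample of $B$.
\begin{enumerate}
\item[(1)] If $B$ contains $X$ edges of $\Delta$, then
\[
\Prob\bigl(k_G(T)=k_H(T)\bigr)\le\Bigl(1+\frac{X}{192d^2}\Bigr)^{-1/2}.
\]
\item[(2)] If $R$ is a fixed vertex set and $B$ contains $X$ witnesses for $R$, then
\[
\Prob\bigl(k_G(R\cup T)=k_H(R\cup T)\bigr)\le\Bigl(1+\frac{X}{24d}\Bigr)^{-1/2}.
\]
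\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) put $R=\emptyset$. In case (2) we may replace $B$ by $B\setminus R$.
We generate $T$ by taking a $\frac1{4d}$-sample $S$ of $B$ and then keeping each
vertex of $S$ according to a fair coin. We define a set of \emph{free} vertices.
Let $F$ be its size, and put $\nu=\E F$.

In case (2) the free vertices are the witnesses which lie in $S$ and are isolated
in $\Gamma[S]$. Proposition \ref{prop:moment}, applied to $\Gamma[B]$ with $a=1$,
gives $\nu\ge X/(8d)$ and $\E F^2\le\nu(\nu+2)$.

In case (1) let $Y$ count the edges of $\Delta$ which are components of $\Gamma[S]$.
Order the two ends of each such edge by a fixed rule, and call the second end free
if the first end is kept. Given $Y$, the variable $F$ is binomial with parameters
$Y$ and $1/2$. Proposition \ref{prop:moment} with $a=2$ gives
$\nu=\E Y/2\ge X/(64d^2)$ and $\E F^2=\E(Y^2+Y)/4\le\nu(\nu+2)$.

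In both cases, expose $S$ and the coins of all vertices which are not free.
The remaining coins are still independent and fair. A free vertex $t$ has
exactly one $\Gamma$-neighbor $w$ in $R\cup S$. This neighbor is not free, it lies
in $R\cup T$, and $tw\in\Delta$. If $t$ is kept, it is therefore pendant in one of
$G[R\cup T]$ and $H[R\cup T]$, and isolated in the other. It follows that
$k_G(R\cup T)-k_H(R\cup T)$ is a constant plus $\sum_t\pm\xi_t$, where
$\xi_t\in\{0,1\}$ is the coin of the free vertex $t$ and the signs are fixed.
This is a translate of a binomial variable, so it vanishes with probability at most
\[
2^{-F}\binom F{\lfloor F/2\rfloor}\le(1+F)^{-1/2}.
\]
By the Cauchy--Schwarz inequality,
\[
\nu^2\le\E\Bigl(\frac F{1+F}\Bigr)\,\E\bigl(F(1+F)\bigr)
\le\E\Bigl(\frac F{1+F}\Bigr)\,\nu(\nu+3).
\]
Thus $\E(1+F)^{-1}\le(1+\nu/3)^{-1}$, and Jensen's inequality yields
$\E(1+F)^{-1/2}\le(1+\nu/3)^{-1/2}$. The lower bounds on $\nu$ finish the proof.
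\end{proof}

\section{The First Round}
\label{se:first}

Fix $\delta=\min(\varepsilon/11,1/100)$. Implied constants may depend on $\delta$.
In this section and the next we assume, unless we say otherwise, that $m\ge m_0$
for a sufficiently large constant $m_0=m_0(\delta)$. Put
\[
J=\lfloor2\delta\log_2m\rfloor,\qquad
\tau_j=2^j,\qquad b_j=\sqrt m/\tau_j\qquad(0\le j\le J).
\]
Then $m^{1/2-2\delta}\le b_J<2m^{1/2-2\delta}$.

\subsection{Degree Classes}
A \emph{degree profile} of $G$ assigns to every vertex $v$ a number
$D(v)\in\{b_J,2b_J,4b_J,\dots\}$ such that
\begin{equation}\label{eq:profile}
\deg v\le D(v)\ \text{ for all } v,
\qquad
\sum_{v:\,D(v)>b_J}D(v)\le32m .
\end{equation}

\begin{proposition}\label{prop:profile}
One round of $O(m^{1/2+2\delta}\log n)$ queries yields a degree profile with
probability at least $1-n^{-3}$.
\end{proposition}

\begin{proof}
Consider a scale $D=2^ib_J\le m$, $i\ge0$, and put $\beta=D/(16m)$. A \emph{test}
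puts each vertex, independently, into $S$ with probability $1/D$, into $T$ with
probability $\beta$, and otherwise into neither. The test is positive if an edge
joins $S$ and $T$. By (b) this is decided by three queries.

Condition on $v\in T$. If $\deg v\ge D$, the test is positive with probability at
least $1-1/e>0.6$. If $\deg v\le D/8$, it is positive with probability at most
$(\deg v)/D+2m\beta/D\le1/4$.

Make $\ell=\lceil200\beta^{-1}\log n\rceil$ tests. We \emph{mark} $v$ at scale $D$
if at least $0.4\beta\ell$ of them are positive and have $v\in T$. By Chernoff's
bounds, a vertex of degree at least $D$ stays unmarked, and a vertex of degree at
most $D/8$ becomes marked, with probability at most $e^{-0.03\beta\ell}\le n^{-6}$.
With probability at least $1-n^{-3}$ no such error occurs at any scale.

Let $D(v)$ be twice the largest scale at which $v$ is marked, and let $D(v)=b_J$ if
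there is none. In the absence of errors we have $\deg v\le D(v)$, and
$D(v)\le16\deg v$ whenever $D(v)>b_J$. This gives (\ref{eq:profile}). Summing
$\ell$ over the scales, we get $O(m\log n/b_J)$ queries.
\end{proof}

If the sum in (\ref{eq:profile}) exceeds $32m$, the algorithm stops. Our bounds on
the number of queries use only this inequality, so they hold on every run. For the
error analysis we regard a degree profile as given. We write
\[
W_j=\{v:D(v)\ge b_j\},\qquad B_j=\{v:D(v)=b_j\},\qquad U=W_{J-1},\qquad L=B_J .
\]
We call $U$ the \emph{core}, and the vertices of $L=V\setminus U$ \emph{light}.
For $j<J$, (\ref{eq:profile}) gives
\begin{equation}\label{eq:size}
|B_j|\le|W_j|\le32m/b_j=32\tau_j^2b_j\le m .
\end{equation}

\subsection{A Code Made of Independent Sets}
For $1\le j<J$ put
\[
z_j=\frac{b_j}{1400\,\tau_j^2}\ \ge\ \frac{m^{0.44}}{1400}.
\]
A \emph{check family} for $B_j$ is a family $\mathcal I_j$ of at most $20b_j$
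subsets of $B_j$ such that
\begin{enumerate}
\item[(i)] every $I\in\mathcal I_j$ is independent in $G$;
\item[(ii)] for every $Z\subseteq B_j$ with $1\le|Z|\le z_j$ there is an
$I\in\mathcal I_j$ with $|I\cap Z|=1$.
\end{enumerate}

\begin{theorem}\label{th:checks}
There is a random list of $O(m^{1/2+11\delta}\log m)$ queries, chosen without
reference to the degree profile, with the following property. From its answers and
the profile one can construct, with probability at least $1-m^{-2/3}$, check
families for all $B_j$ with $1\le j<J$.
\end{theorem}

\begin{proof}
We describe an experiment which produces a coloring of each $B_j$. We perform it
four times independently, and let $\mathcal I_j$ consist of the color classes of
the four colorings of $B_j$.

\smallskip
\emph{The queries.}
Put $g=\lceil m^{1/2-3\delta}\rceil$ and $d=m^{7\delta}$. Assign every vertex of
$V$, independently and uniformly, to one of $g$ groups. In every group query
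$\lceil216d^2\log m\rceil$ samples of rate $1/(6d)$. These are
$O(m^{1/2+11\delta}\log m)$ queries.

We claim that with probability $1-O(1/m)$ the following three statements hold.
\begin{enumerate}
\item[(A)] Every group induces a graph with a vertex cover of size at most $d$.
\item[(B)] For $1\le j<J$, every vertex of $B_j$ has at most $2b_j/g$ neighbors in
its group.
\item[(C)] Every non-adjacent pair of vertices of $U\setminus W_0$ which lie in the
same group is certified.
\end{enumerate}
Put $r=\lceil d/2\rceil$. A given group contains a matching with $r$ edges with
probability at most $\binom mr g^{-2r}\le(2em^{-\delta})^r$. If it does not, the
vertices of a maximal matching form a cover of size at most $d$. This proves the
claim for (A). For $1\le j<J$ we have $b_j/g\ge m^\delta$. So a given vertex violates
(B) with probability at most $\exp(-m^\delta/3)$, and there are at most $m$ such
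vertices. Now fix groups which satisfy (A) and (B). Since
$2b_j/g\le m^{3\delta}\le d$, Proposition \ref{prop:certify} shows that each of the
at most $m^2$ pairs in (C) remains uncertified with probability at most $m^{-3}$.
The claim follows.

\smallskip
\emph{The coloring.}
Fix $j$, and write $b=b_j$ and $\tau=\tau_j$. Give each group its own palette of
$p=\lceil4b/g\rceil$ colors. The total number $K=gp$ of colors satisfies
$4b\le K\le5b$, so that always $|\mathcal I_j|\le20b$.
Color the vertices of $B_j$ in a fixed order. A color is \emph{forbidden} for $u$
if it was given to an earlier vertex $v$ of the same group such that the pair $u,v$
is not certified. If at most $p/2$ colors are forbidden, choose uniformly among the
other colors in the palette of $u$. Otherwise choose uniformly from the whole palette.

Under (B) and (C) the second alternative never occurs, and the coloring is proper.
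Hence (i) holds for all $j$ with probability $1-O(1/m)$.

\smallskip
\emph{Property (ii).}
Here we do not condition on (A)--(C). Given the groups, the queries and the earlier
colors, a vertex receives any prescribed color with probability at most $2/p$.
Moreover, a color determines the group. Therefore $z$ given vertices receive
prescribed colors with probability at most $g^{-z}(2/p)^z=(2/K)^z$.

Property (ii) is trivial for $|Z|=1$. Let $|Z|=z$ with $2\le z\le z_j$. If no color
occurs exactly once on $Z$, then at most $y=\lfloor z/2\rfloor$ colors occur on $Z$.
This has probability at most
\[
\binom Ky y^z\Bigl(\frac2K\Bigr)^z
\le e^y2^z\Bigl(\frac yK\Bigr)^{z-y}
\le\Bigl(\frac{2ez}K\Bigr)^{z/2}
\le\Bigl(\frac{2z}b\Bigr)^{z/2}.
\]
The four experiments are independent. By (\ref{eq:size}), the probability that
(ii) fails for $B_j$ is therefore at most
\[
\sum_{2\le z\le z_j}\Bigl(\frac{32e\tau^2b}z\Bigr)^z\Bigl(\frac{2z}b\Bigr)^{2z}
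\le\sum_{2\le z\le z_j}\Bigl(\frac z{4z_j}\Bigr)^z
\le z_j^{-2}\sum_{z\ge2}z^24^{-z}=O(m^{-0.88}).
\]
There are $O(\log m)$ values of $j$, and the theorem follows.
\end{proof}

\section{The Second Round}
\label{se:second}

Each procedure in this section specifies a list of queries and a class of
\emph{candidates} which contains the true graph. A candidate \emph{survives} if it
gives the observed answers, and the procedure outputs a surviving candidate.
We have to show that no wrong candidate survives. The class of candidates may
depend on what has been decoded before, but the queries depend only on the first round.

\subsection{Edges with a Light End}

\begin{proposition}\label{prop:light}
Given a degree profile, one round of $O(m\log n/\log m)$ queries determines all
edges with an end in $L$, with probability at least $1-n^{-3}$.
\end{proposition}

\begin{proof}
Let $L^+=\{v:D(v)\le m^{1/2-\delta}\}$, so that $L\subseteq L^+$. We first determine
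$G[L^+]$. The candidates are the graphs on $L^+$ with at most $m$ edges and maximum
degree at most $m^{1/2-\delta}$. Put $d=2m^{1/2-\delta}$, and query
$\lceil28m\log n/(\delta\log m)\rceil$ samples of $L^+$ of rate $1/(8d)$.

Let a candidate differ from $G[L^+]$ in $s$ edges, $1\le s\le2m$. By
(\ref{eq:concave}),
\[
\log\Bigl(1+\frac s{192d^2}\Bigr)
\ge\frac s{2m}\log\Bigl(1+\frac{m^{2\delta}}{384}\Bigr)
\ge\frac{\delta s\log m}{2m}.
\]
By Theorem \ref{th:separate}(1), it survives with probability at most $n^{-7s}$.
There are at most $n^{2s}$ such candidates, so the probability of error is at most
$2n^{-5}$.

Next we determine $N_G(w)\cap L$ for each $w\notin L^+$. The candidates are the
graphs on $L\cup\{w\}$ which agree with $G$ on $L$ and in which $w$ has degree at
most $D(w)$. We query $\lceil48D(w)\log n/(\delta\log m)\rceil$ sets
$\{w\}\cup T$, where $T$ is a $\frac1{8b_J}$-sample of $L$.

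If a candidate differs from the true graph in $s$ edges, then $s\le2D(w)$, and $L$
contains $s$ witnesses for $\{w\}$. By (\ref{eq:concave}),
\[
\log\Bigl(1+\frac s{24b_J}\Bigr)
\ge\frac s{2D(w)}\log\Bigl(1+\frac{m^{\delta}}{24}\Bigr)
\ge\frac{\delta s\log m}{4D(w)}.
\]
By Theorem \ref{th:separate}(2) with $d=b_J$, the candidate survives with probability
at most $n^{-6s}$. There are at most $n^s$ such candidates, so the probability of
error for $w$ is at most $2n^{-5}$.

The total probability of error is at most $2(n+1)n^{-5}\le n^{-3}$. The bound on the
number of queries follows from (\ref{eq:profile}).
\end{proof}

\subsection{Edges Inside the Core}
In the last proof each wrong edge cost $O(\log n)$ in the exponent of the union
bound. For the class $B_j$ we can afford only $O(\log\tau_j)$, and $\tau_j$ may be
as small as $2$. The check families provide this saving.

\begin{theorem}\label{th:core}
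Given a degree profile and check families $\mathcal I_1,\dots,\mathcal I_{J-1}$,
one round of $O(m)$ queries determines $G[U]$ with probability at least $1-1/m$.
\end{theorem}

\begin{proof}
Since $|W_0|\le32\sqrt m$, we can query all pairs in $W_0$ and obtain $G[W_0]$.
For $j=1,\dots,J-1$, stage $j$ of the decoding obtains $G[W_j]$ from $G[W_{j-1}]$.

\smallskip
\emph{The queries.}
Put $M_j=b_j|B_j|+m/\tau_j$ and $q_j=\lceil22\cdot1536\,M_j\rceil$. Stage $j$ uses
\begin{itemize}
\item the \emph{star queries} $I\cup\{w\}$, for all $I\in\mathcal I_j$ and
$w\in W_j$;
\item the \emph{random queries} $R_i\cup T_i$, $1\le i\le q_j$, where $R_i$ is a
$\frac1{4b_j}$-sample of $W_j$ and $T_i$ is a $\frac1{16b_j}$-sample of $B_j$.
\end{itemize}
By (\ref{eq:profile}) we have $\sum_jM_j\le33m$ and
\[
\sum_jb_j|W_j|=\sum_{w\in U}\ \sum_{j:\,b_j\le D(w)}b_j
\le2\sum_{w\in U}D(w)\le64m ,
\]
where $j$ ranges over the stages. So all stages together use $O(m)$ queries.

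Now fix $j$, drop the index from $b,\tau,B,W,M,q$, and write $G$ for $G[W]$.
Note that $M\ge m/\tau=\tau b^2$ and $|B|\le M/b$. A candidate is a graph $H$ on $W$
which agrees with $G$ on $W_{j-1}=W\setminus B$, in which the vertices of $B$ have
degree at most $b$, and in which the members of $\mathcal I_j$ are independent.
Let $\Gamma$ and $\Delta$ be as in Section \ref{se:distinct}. For $w\in W$ and
$t\in B$ put
\[
Z_w=\{t\in B:tw\in\Delta\},\qquad A_t=\{w\in W:tw\in\Delta\},
\]
and let
\[
s(H)=\sum_{w\in W}|Z_w|=\sum_{t\in B}|A_t| .
\]
Every edge of $\Delta$ has an end in $B$, so the sets $Z_w$ determine $H$.

\smallskip
\emph{The star queries.}
Let $\mathcal H$ be the set of candidates $H\ne G$ which give the observed answers
to all star queries. We claim that, for $H\in\mathcal H$, each $Z_w$ is empty or has
more than $z_j$ elements. Otherwise (ii) provides an $I\in\mathcal I_j$ with
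$|I\cap Z_w|=1$. As $I$ is independent in both graphs, $w\notin I$. The numbers
$|N_G(w)\cap I|$ and $|N_H(w)\cap I|$ differ by one, so by (c) the query
$I\cup\{w\}$ distinguishes $H$ from $G$. This proves the claim.

For $z>z_j$, (\ref{eq:size}) and $\tau\ge2$ give
\[
\binom{|B|}z\le\Bigl(\frac{e|B|}{z_j}\Bigr)^z\le(2^{17}\tau^4)^z
\le2^{-z}\tau^{22z}.
\]
Summing over the possible sets $Z_w$ separately for each $w$, we obtain
\begin{equation}\label{eq:count}
\sum_{H\in\mathcal H}\tau^{-22s(H)}
\le\Bigl(1+\sum_{z>z_j}2^{-z}\Bigr)^{|W|}-1\le m^{-2}.
\end{equation}

\smallskip
\emph{The sets $R_i$.}
Let $t\in B$, and let $A\subseteq W\setminus\{t\}$ be non-empty with
$|N_G(t)\cup A|\le2b$. We say that $R_i$ \emph{isolates} $(t,A)$ if
$R_i\cap(N_G(t)\cup A\cup\{t\})$ consists of a single vertex, and this vertex lies
in $A$. The probability of this event is
\[
\frac{|A|}{4b}\Bigl(1-\frac1{4b}\Bigr)^{|N_G(t)\cup A|}\ge\frac{|A|}{8b}.
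\]
Since $q\ge b^2$, the probability that fewer than $q|A|/(16b)$ of the sets $R_i$
isolate $(t,A)$ is at most $e^{-b|A|/64}$. There are at most $m^{a+1}$ pairs
$(t,A)$ with $|A|=a$, and $\sum_{a\ge1}m^{a+1}e^{-ba/64}\le m^{-2}$. Thus, with
probability at least $1-m^{-2}$, every such pair is isolated by at least
$q|A|/(16b)$ of the sets $R_i$. Fix $R_1,\dots,R_q$ with this property.

\smallskip
\emph{The sets $T_i$.}
Let $H\in\mathcal H$ and $t\in B$. The set $N_\Gamma(t)=N_G(t)\cup A_t$ has at most
$2b$ elements. If $R_i$ isolates $(t,A_t)$, then $t$ is a witness for $R_i$.
Hence the numbers $X_i$ of witnesses for $R_i$ in $B$ satisfy
\[
\sum_{i=1}^qX_i\ge\frac{q\,s(H)}{16b},\qquad X_i\le\frac Mb .
\]
Applying (\ref{eq:concave}) twice, we get
\[
\log\Bigl(1+\frac{X_i}{48b}\Bigr)
\ge\frac{bX_i}M\log\Bigl(1+\frac M{48b^2}\Bigr)
\ge\frac{bX_i}M\log\Bigl(1+\frac\tau{48}\Bigr)
\ge\frac{bX_i\log\tau}{48M}.
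\]
The sets $T_i$ are independent. By Theorem \ref{th:separate}(2) with $d=2b$, the
candidate $H$ survives with probability at most
\[
\prod_{i=1}^q\Bigl(1+\frac{X_i}{48b}\Bigr)^{-1/2}
\le\tau^{-q\,s(H)/(1536M)}\le\tau^{-22s(H)} .
\]
Together with (\ref{eq:count}), this shows that stage $j$ fails with probability at
most $2m^{-2}$. There are $O(\log m)$ stages.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose first that $m<m_0$. We apply Proposition \ref{prop:certify} with $W=V$ and
$d=m$. With probability at least $1-1/n$, a single round of
$\lceil216m^2\log n\rceil=O(\log n)$ samples certifies every non-adjacent pair.
We output the remaining pairs.

Now let $m\ge m_0$, and put $r=\lceil16\log n/\log m\rceil$. Since $m\le n^2$, we
have $r=O(\log n/\log m)$.

The first round consists of the queries of Proposition \ref{prop:profile} and of
$r$ independent copies of the list in Theorem \ref{th:checks}. These are
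$O(m^{1/2+11\delta}\log n)$ queries, which is $O(m\log n/\log m)$.
The second round consists of the queries of Proposition \ref{prop:light} and, for
each of the $r$ copies, of the queries of Theorem \ref{th:core}. These are
$O(m\log n/\log m)$ queries. We output the edges found by Proposition
\ref{prop:light}, together with the graph on $U$ which is returned most often.

Condition on a correct degree profile. The $r$ copies are then independent, and each
fails with probability at most $m^{-2/3}+m^{-1}\le m^{-1/2}$. At least half of them
fail with probability at most $2^rm^{-r/4}\le m^{-r/8}\le n^{-2}$. The total
probability of error is at most $2n^{-3}+n^{-2}\le1/n$.
\end{proof}

If we give up the factor $\log m$, the decoding becomes efficient. The group
testing step for vertices of large degree in the next proof is that of \cite{BMSX}.

\begin{proposition}\label{prop:poly}
For all $2\le m\le\binom n2$, a graph with at most $m$ edges can be reconstructed
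with probability at least $1-1/n$ in two rounds, with $O(m\log n)$ queries and in
polynomial time.
\end{proposition}

\begin{proof}
The case $m<m_0$ was treated above. Otherwise the first round computes a degree
profile, which takes polynomial time. In the second round we query $O(m\log n)$
samples of $V$ of rate $1/(6\sqrt m)$. By Proposition \ref{prop:certify}, each
non-adjacent pair $u,v$ with $D(u),D(v)\le\sqrt m$ is certified with probability at
least $1-n^{-4}$.

For each $w$ with $D(w)>\sqrt m$ we also take $O(D(w)\log n)$ samples of
$V\setminus\{w\}$ of rate $1/(2D(w))$, and test by (b) whether they contain a
neighbor of $w$. With probability at least $1/(4D(w))$, a sample contains a given
non-neighbor $v$ and no neighbor of $w$. So $v$ is shown to be a non-neighbor with
probability at least $1-n^{-4}$. We output all pairs not shown to be non-adjacent.
A union bound and (\ref{eq:profile}) complete the proof.
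\end{proof}

\section{Lower Bounds}
\label{se:lower}

\subsection{The Size of the First Round}
The non-adaptive lower bound of \cite{BMSX} rests on the fact that a common neighbor
hides an edge. We use many copies of such a configuration at once.

\begin{theorem}\label{th:lower}
Let $N\le n$ and $q_1\ge0$ be integers. Put $t=\lceil q_1\log_2(N+1)\rceil+3$ and
$h=\lfloor N/t\rfloor$, and suppose that $h\ge3$. Let a two-round algorithm ask at
most $q_1$ queries in its first round and at most $q$ queries in all. If it
reconstructs every graph on $V$ with at most $2N$ edges with probability at least
$2/3$, then $q>\frac12\binom h2$.
\end{theorem}

\begin{proof}
Fix disjoint sets $V_1,\dots,V_t$ of $h$ vertices each. For every $i$ choose a
pair $P_i\subset V_i$ and a bit $x_i$, all uniformly and independently. Join both
vertices of $P_i$ to all vertices of $V_i\setminus P_i$, and make $P_i$ an edge if
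$x_i=1$. There are no other edges, so the graph has at most $2N$ edges. Changing
$x_i$ changes $k(S)$ only if $S\cap V_i=P_i$.

Suppose that $q\le\frac12\binom h2$. By averaging, we may fix the random choices of
the algorithm so that it succeeds on this random graph with probability at least
$2/3$. The first round has at most $(N+1)^{q_1}$ outcomes, and each outcome
determines the complete list of queries. Call $P=(P_1,\dots,P_t)$ \emph{exposed} if
one of these lists contains, for every $i$, a set $S$ with $S\cap V_i=P_i$.
One list exposes at most $q^t$ tuples. Hence $P$ is exposed with probability at most
$(N+1)^{q_1}2^{-t}\le1/8$.

Fix a tuple $P$ which is not exposed. For every $x\in\{0,1\}^t$ there is an $i$ such
that no query of the corresponding run meets $V_i$ in $P_i$. Changing $x_i$
does not change this run. So every run which occurs is shared by at least two vectors
$x$, and its output is correct for at most one of them. The probability of success
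is therefore at most $1/8+1/2<2/3$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:two}
Consider algorithms with success probability at least $2/3$ which ask
$O(m\log n/\log m)$ queries, and let $n$ be sufficiently large.
\begin{enumerate}
\item[(1)] If $\log n\le m=o(n^2)$, the least possible number of rounds is two.
\item[(2)] If $m=2n$, such an algorithm with two rounds needs
$\Omega(\sqrt m/\log m)$ queries in its first round.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take $q_1=0$ and $N=\min(n,\lfloor m/2\rfloor)$. We recover the bound of
\cite{BMSX}, that one round needs $\Omega(N^2)$ queries. In the stated range we have
$m\log n/\log m=o(N^2)$. Two rounds suffice by Theorem \ref{th:main}.

(2) Take $N=n$. From $q=O(n)$ we get $h=O(\sqrt n)$. Hence $t=\Omega(\sqrt n)$ and
$q_1=\Omega(\sqrt n/\log n)$.
\end{proof}

\subsection{An Unknown Number of Edges}
We use a theorem of R.~Addanki, A.~McGregor and C.~Musco \cite{AMM}, in the following
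form. Suppose that we can test whether two given disjoint vertex sets are joined by
an edge. Then one round of $(\log n)^{O(1)}$ such tests yields, with probability at
least $3/5$, an estimate which lies between $\frac12|E(G)|$ and $\frac32|E(G)|$.

\begin{theorem}\label{th:unknown}
Suppose that only $V$ is given, and put $m_G=\max(2,|E(G)|)$.
\begin{enumerate}
\item[(1)] There is a three-round algorithm which, with probability at least $1-2/n$,
reconstructs $G$ with $O(m_G\log n/\log m_G)+(\log n)^{O(1)}$ queries.
\item[(2)] For every constant $c$ and all large $n$, no two-round algorithm
reconstructs every graph $G$, with probability at least $9/10$, within
$m_G(\log n)^c$ queries.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By (b), the estimator of \cite{AMM} can be run with component count queries.
The median of $O(\log n)$ independent runs gives, with probability at least $1-1/n$,
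an integer $m$ with $m_G\le m\le\binom n2$ and $m=O(m_G)$. Then we apply
Theorem \ref{th:main}.

(2) The first round does not depend on $G$. Applying the hypothesis to the empty
graph, we see that with probability at least $9/10$ this round has at most
$2(\log n)^c$ queries. We abort the algorithm if it exceeds this number in the first
round, or $2n(\log n)^c$ in all. It still reconstructs every graph with at most $2n$
edges with probability at least $4/5$. By Theorem \ref{th:lower} with $N=n$, this
requires $n^2/(\log n)^{O(1)}$ queries, a contradiction.
\end{proof}

\section{Conclusions and Open Problems}
\label{se:conclu}

For randomized reconstruction from component counts, with a known bound on the
number of edges, a second round gives all that adaptivity can give, up to a constant
factor. Without such a bound, a third round is needed. The number of components thus
lies between the number of edges, for which one round is optimal, and the mere
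presence of an edge, for which two rounds lose a power of $m$.

We have not obtained an efficient decoder for the optimal number of queries.
Theorem \ref{th:main} and Proposition \ref{prop:poly} differ by a factor $\log m$.

\begin{problem}
Can $O(m\log n/\log m)$ queries in two rounds be combined with polynomial running
time?
\end{problem}

Our union bounds compare all candidates with one fixed graph. They do not yield
queries which work for all graphs simultaneously.

\begin{problem}
Is there a deterministic algorithm with $O(m\log n/\log m)$ component count queries?
If so, how many rounds does it need?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AB}
H.~Abasi and N.H.~Bshouty,
\emph{On learning graphs with edge-detecting queries},
Algorithmic Learning Theory (ALT 2019), PMLR 98, 3--30.

\bibitem{AMM}
R.~Addanki, A.~McGregor and C.~Musco,
\emph{Non-adaptive edge counting and sampling via bipartite independent set queries},
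30th European Symposium on Algorithms (ESA 2022), 2:1--2:16; arXiv:2207.02817.

\bibitem{AC}
D.~Angluin and J.~Chen,
\emph{Learning a hidden graph using $O(\log n)$ queries per edge},
J. Comput. System Sci. 74 (2008), 546--556.

\bibitem{BMSX}
H.~Black, A.~Mazumdar, B.~Saha and Y.~Xu,
\emph{Optimal graph reconstruction by counting connected components in induced
subgraphs},
38th Conference on Learning Theory (COLT 2025), PMLR 291, 315--343; arXiv:2506.08405.

\bibitem{CK}
S.-S.~Choi and J.H.~Kim,
\emph{Optimal query complexity bounds for finding graphs},
Artificial Intelligence 174 (2010), 551--569.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi,
\emph{On two problems of information theory},
Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 8 (1963), 229--243.

\bibitem{GK}
V.~Grebinski and G.~Kucherov,
\emph{Optimal reconstruction of graphs under the additive model},
Algorithmica 28 (2000), 104--124.

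\bibitem{HP}
J.~Harviainen and P.~Parviainen,
\emph{Graph reconstruction with a connected components oracle},
WG 2026, LIPIcs 376, Article 24; arXiv:2509.05002.

\bibitem{SS}
M.~Sipser and D.A.~Spielman,
\emph{Expander codes},
IEEE Trans. Inform. Theory 42 (1996), 1710--1722.

\end{thebibliography}

\end{document}
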